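# Classification of real localized excitations for the reduced Maxwell–Bloch equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Chen used a nonlocal symmetry of the reduced Maxwell–Bloch equations to construct localized excitations containing an arbitrary function of time. Their electric fields are complex. Here we determine all real excitations of a constant field whose energy tends to zero at both ends of a time interval. On each excursion from the background, the time integral of the Bloch vector is a tree-like path, and the normalized energy is its height function. Conversely, every tree-like path yields exactly one solution with vanishing energy at both ends. The excitations are regular, localized in both variables and subject to a sharp amplitude bound. They are never integrable in $x$, and they approximate any prescribed profile on a compact interval. We also characterize the exact recurrence of finite-energy pulses, and exclude real Peregrine-type rogue waves and Ma breathers in continuous media without gaps.

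## 1. Introduction

Ultrashort light pulses in a dilute medium of two-level atoms are modelled by the reduced Maxwell–Bloch (RMB) equations [1]

$$u_x=-\mu v,\qquad v_x=E\omega+\mu u,\qquad \omega_x=-Ev,\qquad E_t=-v. \tag{1}$$

Here $E$ is the electric field, $s=(u,v,\omega)$ is the Bloch vector and $\mu>0$ is the atomic frequency. All of these are real in the physical model. The variable $x$ is a retarded time and $t$ measures depth in the medium, although we follow custom in calling them space and time. The length $\rho(t)=|s|$ does not depend on $x$ and plays the role of an atomic density.

The RMB equations have a Lax pair and $N$-soliton solutions [2]. Soliton–cnoidal waves were found in [3], and rogue waves on an elliptic background in [4]. On a constant background, Wei, Wang and Geng [5] obtained rational solutions of every order. These describe travelling ridges and their collisions, so they are not localized in both variables.

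Huang and Chen [6] took a different route. They localized the residual symmetry of (1), integrated it, and performed similarity reductions. The localized excitations they display have the field

$$E=2icm\tanh\big(c[mx+(1-mc_4)q(t)]\big), \tag{2}$$

where $c,m,c_4$ are constants and $q$ is an arbitrary function. For decaying $q$ they called the resulting structures rogue waves, instantons or ghost solitons. In their examples $c$ and $m$ are real, so (2) tends to two different imaginary constants as $x\to\pm\infty$. This leaves open whether a real field can emerge from a constant background and vanish again, as a rogue wave should [7]. It also leaves open whether an arbitrary function of time is the only way to achieve this.

In this paper both questions are answered, for every constant background $E_0$, in the class of solutions whose energy $\int(E-E_0)^2dx$ tends to zero at both ends. No ansatz is imposed. The main result, Theorem 2, classifies these solutions by tree-like paths in $\mathbb R^3$. Unbranched trees give the mechanism of [6], with $q$ identified as the energy, and branched trees give further solutions. Theorem 3 treats excitations carried by an arbitrary finite-energy pulse. Theorem 4 gives an exact energy law in continuous media, and Theorem 5 shows that every local shape can be approximated.

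Tree-like paths and their height functions are due to Hambly and Lyons [8], who also related length to the growth of hyperbolic developments; see [9,10] for the recent solution of their length problem. Section 2B develops the version of this relation that the RMB Lax pair requires, using the classical passage from valuations to trees [11]. For the sharp-line Maxwell–Bloch system, Li and Miller [12] proved that non-integrable tails are generic. Bilman, Laurens and Miller [13] showed that infinite-order rogue waves of the nonlinear Schrödinger equation have a purely singular inner determinant, and formula (22) below is of that kind.

Section 2 constructs the nonlocal symmetries and the associated finite transformations. Section 3 contains the classification and its consequences. Section 4 summarizes the results and their scope.

## 2. Nonlocal symmetries and finite transformations

### A. Nonlocal symmetries

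Let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$, and put

$$\Omega(\lambda)=(-E,0,\lambda),\qquad W=W(\lambda,\mu;s)=\frac{(\mu s_1,\lambda s_2,\lambda s_3)}{\lambda^2-\mu^2}.$$

The first three equations of (1) read $s_x=\Omega(\mu)\times s$. For such an $s$ and any vector $y$, direct calculation gives

$$W_x=\Omega(\lambda)\times W+s_2e_1,\qquad e_2\cdot\big(W(\lambda,\mu;s)\times y\big)=e_2\cdot\big(W(\mu,\lambda;y)\times s\big). \tag{3}$$

By the first identity, the Lax pair $y_x=\Omega(\lambda)\times y$, $y_t=W\times y$ is compatible on solutions of (1). Exchanging $(\mu,s)$ with $(\lambda,y)$ in (3) shows that

$$\sigma^E=-y_2,\qquad \sigma^s=W(\mu,\lambda;y)\times s \tag{4}$$

solves the linearization of (1). This is the usual squared-eigenfunction symmetry.

**Remark 1.** The singularity manifold $\phi$ of [6] satisfies $E=-i\phi_{xx}/\phi_x$, $u=-i\mu\phi_{xt}/\phi_x$ and $\omega-iv=-\mu^2\phi_t/\phi_x$. For $\lambda=0$ and $y=-2i\phi_x(0,1,i)$, formula (4) becomes $\sigma^E=2i\phi_x$, $\sigma^s=(2i\mu\phi_t,-2i\phi_{xt},2\phi_{xt})$. Thus the residual symmetry of [6] is one complex member of the family (4).

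Let $R(x,\lambda)$ be the fundamental matrix of $y_x=\Omega(\lambda)\times y$ with $R(0,\lambda)=I$. The field components of (4) define nonlocal vector fields

$$K_a^\lambda(E)=-e_2\cdot R(\cdot,\lambda)a,\qquad a\in\mathbb R^3.$$

By compatibility, the derivative of $R(x,\lambda)a'$ along $K_a^\mu$ is $W(x)\times Ra'-R\,(W(0)\times a')$, where $W$ is formed from $s=R(x,\mu)a$. In the commutator the terms containing $W(x)$ cancel, by the second identity in (3). Hence

$$(\lambda^2-\mu^2)\,[K_a^\mu,K_{a'}^\lambda]=K^\mu_{a\times(\lambda a'_1,\mu a'_2,\mu a'_3)}-K^\lambda_{(\mu a_1,\lambda a_2,\lambda a_3)\times a'}. \tag{5}$$

### B. Finite transformations

With $s_0(t)=s(0,t)$, system (1) is generated by the resonant fields $K^\mu_a$:

$$E_t=K^\mu_{s_0(t)}(E),\qquad s=R(x,\mu)s_0(t). \tag{6}$$

From now on a *solution* means a continuous real $E$ satisfying (6) in integrated form, with $s_0$ real, measurable and locally bounded. This includes all real classical solutions, as well as layered media.

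Write $\|\cdot\|_l$ for the norm of $C[-l,l]$. Since $R(x,\mu)$ is orthogonal, Duhamel's formula gives

$$\|K_a^\mu(E)-K_a^\mu(\tilde E)\|_l\le l\,|a|\,\|E-\tilde E\|_l. \tag{7}$$

Picard iteration therefore yields a unique global solution for every $s_0$ and every continuous $E(\cdot,t_0)$. The solution is smooth when these data are smooth. We call $\gamma(t)=\int^t s_0\,dr$ the *Bloch path*, and set

$$\Gamma(x;t,t')=\int_{t'}^{t}s(x,r)\,dr,\qquad\text{so that}\qquad \Gamma_2=E(x,t')-E(x,t).$$

For a continuous real function $H$, put

$$d_H(t,t')=H(t)+H(t')-2\min_{[t,t']}H.$$

The path $\gamma$ is *tree-like* on an interval if $|\gamma(t)-\gamma(t')|\le d_H(t,t')$ for all $t,t'$, with some continuous $H\ge0$ that tends to zero at both ends. Such an $H$ is a *height function*. Intuitively, the path runs through a tree and retraces every branch. We use the following theorem of [8]: all iterated integrals of a tree-like path of finite length on a compact interval vanish.

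In terms of the Pauli matrices $\boldsymbol\sigma=(\sigma_1,\sigma_2,\sigma_3)$, the Lax matrices are

$$U=-\tfrac i2(\lambda\sigma_3-E\sigma_1),\qquad V=-\tfrac i2W\cdot\boldsymbol\sigma=i(zs+\tilde z\tilde s)\cdot\boldsymbol\sigma,$$

where

$$\tilde s=(-u,v,\omega),\qquad z=\frac1{4(\mu-\lambda)},\qquad \tilde z=-\frac1{4(\mu+\lambda)}.$$

Let $M(x;t,t')$ solve $M_t=VM$ with $M=I$ at $t=t'$. Let $\Phi(x,t)$ solve $\Phi_x=U\Phi$ with $\Phi(0,t)=I$. Then $\det M=1$, and compatibility gives

$$M(x;t,t')=\Phi(x,t)\,M(0;t,t')\,\Phi(x,t')^{-1}. \tag{8}$$

Fix a large $\xi_0$. The set $\mathbb D=\{\lambda:\operatorname{Im}z>\xi_0\}$ is a small disc in the upper half-plane, tangent to the real axis at $\mu$. Let $\mathcal A$ be the ring of holomorphic functions on $\mathbb D$ with $|f|\le Ce^{C\operatorname{Im}z}$ for some $C$. Regarding $f$ as a function of $z$, define its *mean type*

$$\tau(f)=\limsup_{\xi\to+\infty}\xi^{-1}\log|f(i\xi)|.$$

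For a vector or a matrix, take the maximum over the entries. The canonical factorization of functions of bounded type [14, Chapter 1] gives two facts.

- **(T1)** The type $\tau(f)$ is finite for $f\ne0$. Moreover, $\tau(fg)=\tau(f)+\tau(g)$ and $\tau(f+g)\le\max\{\tau(f),\tau(g)\}$.
- **(T2)** If $f$ is holomorphic and $|f|\le C$ in a half-plane $\operatorname{Im}z>\xi_1$, then $|f|\le Ce^{\tau(f)(\operatorname{Im}z-\xi_1)}$ there.

**Lemma 1.** *Let $d(t,t')=\tau(M(x;t,t'))$.*

*(a) The function $d$ is independent of $x$ and is determined by $s_0$. It is a pseudometric, $d(t,t')\le|\int_t^{t'}\rho\,|$, and $d(t,t+\epsilon)/|\epsilon|\to\rho(t)$ as $\epsilon\to0$ for almost every $t$.*

*(b) If $d(t,t')=0$, then $M(x;t,t')\equiv I$ and $\Gamma(x;t,t')=0$ for all $x$.*

*(c) If $\Psi\ne0$ is a matrix over $\mathcal A$ with two rows, then $b(t)=\tau(M(0;t,t_0)\Psi)$ satisfies*

$$|b(t)-b(t')|\le d(t,t')\le d_b(t,t'). \tag{9}$$

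*Proof.* (a) Put $L=|\int_t^{t'}\rho\,|$. Estimating the Hermitian part of $V$ gives $\|M\|\le e^{L(\operatorname{Im}z+\operatorname{Im}\tilde z)}$ for $\operatorname{Im}\lambda>0$. So $M$ has entries in $\mathcal A$, and $d\le L$. Independence of $x$ follows from (8), because $\Phi^{\pm1}$ are entire in $\lambda$. Nonnegativity and symmetry follow from $\det M=1$, and the triangle inequality from (T1).

For unit vectors $p,p'$, apply (T2) in $\operatorname{Im}z>0$ to $e^{iL(z+\tilde z)}p^*Mp'$. This replaces the coefficient $L$ of $\operatorname{Im}z$ in the bound by $d$. The symmetry $V(\lambda)=\sigma_3\overline{V(-\bar\lambda)}\sigma_3$ exchanges $\operatorname{Im}z$ and $\operatorname{Im}\tilde z$, so $\|M\|\le e^{L\operatorname{Im}z+d\operatorname{Im}\tilde z}$. A second application of (T2) gives

$$\|M\|\le e^{d\,(\operatorname{Im}z+\operatorname{Im}\tilde z)},\qquad \operatorname{Im}\lambda>0. \tag{10}$$

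At a Lebesgue point $t$ of $s_0$, take $z=i/|\epsilon|$. As $\epsilon\to0^\pm$, the matrix $M(0;t+\epsilon,t)$ tends to $\exp(\mp s_0(t)\cdot\boldsymbol\sigma)$, which has norm $e^{\rho(t)}$. Hence (10) gives $\liminf d(t,t+\epsilon)/|\epsilon|\ge\rho(t)$. The opposite bound follows from $d\le L$.

(b) By (10) and $\det M=1$, the holomorphic matrix $M$ is unitary on an open set. It is therefore constant, and equals its value $I$ at $\lambda=\infty$. The expansion

$$M=I-\frac{i}{2\lambda}(\Gamma_2\sigma_2+\Gamma_3\sigma_3)+O(\lambda^{-2})$$

gives $\Gamma_2=\Gamma_3=0$.

For $\lambda=i\eta$ with $\eta\ge0$, the matrix $V$ preserves the real plane $\mathbb R\times i\mathbb R$. As $r$ runs from $t'$ to $t$, the vector $M(x;r,t')(1,0)^T$ traces a closed curve in this plane that avoids the origin. Its winding number is independent of $\eta$. It is zero for large $\eta$ and equals $\Gamma_1/(4\pi\mu)$ for $\eta=0$. Thus $\Gamma_1=0$.

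(c) The first inequality follows from (T1). Write $[m,m']$ for the determinant of two rows, and let $m_j$ be a row of $M(0;t_j,t_0)$. Up to sign, the entries of $M(0;t_1,t_2)$ are the determinants $[m_1,m_2]$. In the identity

$$[m_1,m_2]\,m_3\Psi=[m_3,m_2]\,m_1\Psi+[m_1,m_3]\,m_2\Psi,$$

choose the rows that maximize the type of the left side. Then (T1) gives

$$d(t_1,t_2)+b(t_3)\le\max\{d(t_2,t_3)+b(t_1),\ d(t_1,t_3)+b(t_2)\}.$$

Thus $g(t,t')=b(t)+b(t')-d(t,t')$ satisfies $g(t_1,t_2)\ge\min\{g(t_1,t_3),g(t_3,t_2)\}$. For any partition $(r_j)$ of $[t,t']$, it follows that

$$g(t,t')\ge2\min_{[t,t']}b-\max_jd(r_j,r_{j+1}).$$

Refining the partition proves (9). ∎

We shall use the following construction twice. Suppose that a continuous function $H$ attains its minimum over $[t,t']$ at $t$, and put

$$\underline H(r)=\min_{[r,t']}H,\qquad G=\{r\in[t,t']:H(r)=\underline H(r)\}.$$

The set $G$ is closed and contains $t$ and $t'$. The function $\underline H$ is constant on each gap of $G$, and

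$$d_H(r,r')=\underline H(r')-\underline H(r)\qquad\text{for } r<r'\text{ in }G. \tag{11}$$

**Lemma 2.** *For $t<t'$ there is a closed set $G\subset[t,t']$ such that, for all $x$,*

$$\Gamma(x;t',t)=\int_Gs(x,r)\,dr,\qquad |\Gamma(x;t',t)|\le\int_G\rho\,dr=d(t,t'). \tag{12}$$

*Two solutions with the same $s_0$ satisfy*

$$\|E(\cdot,t')-\tilde E(\cdot,t')\|_l\le e^{l\,d(t,t')}\,\|E(\cdot,t)-\tilde E(\cdot,t)\|_l. \tag{13}$$

*Every function $b$ of Lemma 1(c) satisfies $|b'|=\rho$ almost everywhere.*

*Proof.* Take $H=d(t,\cdot)$, which is the case $\Psi=I$, $t_0=t$ of Lemma 1(c). By (9) and (11), $d(r,r')=\underline H(r')-\underline H(r)$ for $r<r'$ in $G$. In particular, $d$ vanishes between the ends of each gap, so $s$ has zero integral over each gap by Lemma 1(b). By Lemma 1(a), the Lipschitz function $\underline H$ has derivative $\rho1_G$ almost everywhere. This proves (12).

The set $G$ depends only on $s_0$. At times in $G$, both solutions therefore satisfy the integrated equation (6) with $s_0$ replaced by $1_Gs_0$. Now (7) and Gronwall's inequality give (13).

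Finally, $d_b(t,t+\epsilon)=|b'(t)\epsilon|+o(\epsilon)$ wherever $b$ is differentiable. So (9) and Lemma 1(a) give $|b'|=\rho$. ∎

**Theorem 1.** *For a continuous $H$, the inequality $|\gamma(t)-\gamma(t')|\le d_H(t,t')$ holds for all pairs in an interval if and only if $d\le d_H$ there. In particular, $d(t_0,t_1)=0$ exactly when $\gamma$ is tree-like on $[t_0,t_1]$. In that case $E(\cdot,t_1)=E(\cdot,t_0)$ for every initial field.*

*Proof.* One direction is (12). For the other, split $[t,t']$ at a minimum of $H$. By the triangle inequality and symmetry, we may assume that the minimum is at $t$. Form $G$ as above.

On each gap $(r,r')$ the path is tree-like, with height function $H-H(r)$. Its iterated integrals vanish, so the Dyson series gives $M(0;r',r)=I$. Removing finitely many gaps by the triangle inequality and passing to the limit, we get $d(t,t')\le\int_G\rho$.

By (11), the increments of $r\mapsto\int_t^r1_Gs_0$ are bounded by those of $\underline H$. Its length $\int_G\rho$ is therefore at most $\underline H(t')-\underline H(t)=d_H(t,t')$. This proves the equivalence, and shows that tree-like paths have $d(t_0,t_1)=0$.

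If $d(t_0,t_1)=0$, then $d(t_0,\cdot)$ is a height function by (9) and (12), and the field is restored by Lemma 1(b). ∎

## 3. Localized excitations from nonlocal symmetries

Fix $E_0\in\mathbb R$ and put

$$w=E-E_0,\qquad \kappa=\sqrt{\mu^2+E_0^2},\qquad n=\frac{(-E_0,0,\mu)}\kappa,\qquad h(t)=\frac{\mu}{4\kappa}\int_{\mathbb R}w(x,t)^2\,dx.$$

The constant $E_0$ solves (6) exactly when $s_0$ is parallel to $n$ almost everywhere.

A *localized excitation* on an open interval $J$, bounded or not, is a solution whose normalized energy $h$ is finite and tends to zero at both ends of $J$. It is *single* if $h>0$ throughout $J$. Since $h$ is continuous by Lemma 3 below, every localized excitation consists of single ones on the components of $\{h>0\}$, with $E=E_0$ at all other times.

### A. Energy and mean type

**Lemma 3.** *Suppose $h(t_0)<\infty$. Then $|h(t)-h(t_0)|\le d(t,t_0)$ for all $t$. There are locally Lipschitz functions $b_\pm$ such that*

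$$\lim_{x\to\pm\infty}\Gamma(x;t,t_0)=\pm b_\pm(t)\,n,\qquad b_++b_-=2\big(h-h(t_0)\big), \tag{14}$$

*with convergence locally uniform in $t$. If $U_0$ denotes $U$ at $E=E_0$, then*

$$\lim_{x\to\pm\infty}M(x;t,t_0)=\exp\Big(\pm\frac{\mu\,b_\pm(t)}{\kappa(\lambda^2-\mu^2)}U_0\Big). \tag{15}$$

*Proof.* Equations (1) imply the conservation law

$$\partial_x(n\cdot s)=\frac{\mu}{2\kappa}\,\partial_t(w^2). \tag{16}$$

Integrate (16) over a rectangle, use (12), and let the sides tend to $x=\pm\infty$. This gives the bound on $h$, the existence of the limits $\pm b_\pm$ of $n\cdot\Gamma$, and the formula for $b_++b_-$.

Next,

$$\Gamma_x=\kappa\,n\times\Gamma-e_1\times\int_{t_0}^tws\,dr.$$

The last term is in $L^2(\mathbb R)$ by Minkowski's inequality. So on $[x,x+2\pi/\kappa]$, as $|x|\to\infty$, the vector $\Gamma$ differs by $o(1)$ from the uniform rotation of $\Gamma(x)$ about $n$. Since $e_2\perp n$, the second component of this rotation is a sinusoid of amplitude $|n\times\Gamma(x)|$. But $\Gamma_2=w(\cdot,t_0)-w(\cdot,t)$ is in $L^2$, so $n\times\Gamma\to0$. The convergence is locally uniform in $t$ because $|\Gamma_t|=\rho$.

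It follows that $s(x,\cdot)$ converges weakly in $L^2_{\rm loc}$ to $\pm b_\pm'n$. Each term of the Dyson series of $M$ then converges, with a factorial bound independent of $x$. Since $V=\mu U_0/(\kappa(\lambda^2-\mu^2))$ for $s=n$, this proves (15). ∎

Near $\lambda=\mu$ define

$$k=\sqrt{\lambda^2+E_0^2},\qquad P=\exp\Big(\frac i2\sigma_2\arctan\frac{E_0}\lambda\Big),\qquad \theta=\frac12\int_0^x\Big(k+\frac{E_0w}k\Big)dx,$$

with $k(\mu)=\kappa$. Put also

$$\zeta=\frac1{2\kappa}\Big(\frac{\mu k}{\lambda^2-\mu^2}+\frac{E_0^2}{\mu k}\Big)=\frac{\kappa\lambda^2}{2\mu k(\lambda^2-\mu^2)}=-z+O(1).$$

Write $\eta=\operatorname{Im}\lambda$. As $k$ is real on the real axis and $k'(\mu)>0$, we can choose $\mathbb D$ so small that on it

$$\operatorname{Im}k\ge c\eta,\qquad |\operatorname{Im}(1/k)|+|\operatorname{Im}(\lambda/k)|\le C\eta.$$

In this subsection $c,C>0$ depend only on $\mu$, $E_0$ and $\mathbb D$.

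**Lemma 4.** *Suppose $h<\infty$. For each $t$, the equation $\psi_x=U\psi$ has solutions $\psi_\pm=e^{\pm i\theta}P\chi_\pm$, holomorphic and bounded in $\lambda\in\mathbb D$ for each $x$, with*

$$\chi_-\to(1,0)^T\quad(x\to-\infty),\qquad \chi_+\to(0,1)^T\quad(x\to+\infty).$$

*They satisfy*

$$\tau(\psi_\pm(0,t))=0,\qquad b_\pm(t)=\tau\big(M(0;t,t_0)\psi_\pm(0,t_0)\big). \tag{17}$$

*Let $\Delta(\lambda,t)=\det(\psi_-,\psi_+)$. Then $\Delta e^{2ih\zeta}$ is independent of $t$, and $\Delta\to1$ pointwise along any sequence of times on which $h\to0$.*

*Proof.* We construct $\chi=\chi_-$; the construction of $\chi_+$ follows by reflection. The equations are

$$\chi_{1,x}=\frac{i\lambda w}{2k}\chi_2,\qquad \chi_{2,x}=i\Big(k+\frac{E_0w}k\Big)\chi_2+\frac{i\lambda w}{2k}\chi_1. \tag{18}$$

By Young's inequality they imply

$$\partial_x|\chi|^2=-2\operatorname{Im}\Big(k+\frac{E_0w}k\Big)|\chi_2|^2-2w\operatorname{Im}\frac\lambda k\,\operatorname{Re}(\bar\chi_1\chi_2)\le Cw^2|\chi|^2,$$

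$$\partial_x|\chi_2|^2\le-c\eta|\chi_2|^2+C\eta^{-1}w^2|\chi|^2.$$

Impose $\chi(-N)=(1,0)^T$, and let $\varepsilon(x)=\int_{-\infty}^xw^2$. The first inequality bounds $|\chi|$. The second then bounds $|\chi_2|^2+c\eta\int_{-N}^x|\chi_2|^2$, and Cauchy–Schwarz in the first equation of (18) bounds $\chi_1-1$. For $x\ge-N$ the result is

$$|\chi|\le e^{C\varepsilon(x)},\qquad |\chi-(1,0)^T|\le C\eta^{-1}\varepsilon(x)^{1/2}e^{C\varepsilon(x)}. \tag{19}$$

By Montel's theorem, a subsequence converges as $N\to\infty$ to a holomorphic solution satisfying (19) for all $x$. These estimates also show that $\Delta\to1$ when $h\to0$.

The type $\tau(\chi)\le0$ is independent of $x$, because the transfer matrices of (18) and their inverses are bounded on $\mathbb D$. By (T2),

$$|\chi_1(x,\lambda)|\le e^{C\varepsilon(x)}e^{\tau(\chi)(\operatorname{Im}z-\xi_0)}.$$

Letting $x\to-\infty$ at fixed $\lambda$ gives $\tau(\chi)\ge0$. This proves the first part of (17).

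By (8), both $M(x;t,t_0)\psi_\pm(x,t_0)$ and $\psi_\pm(x,t)$ solve the $x$-equation at time $t$. Both tend to zero as $x\to\pm\infty$, since $M$ is bounded in $x$ and $\theta=kx/2+O(|x|^{1/2})$. Their Wronskian therefore vanishes, so they are proportional.

To find the factor, note that $\partial_x\Gamma_1=\mu(w(x,t)-w(x,t_0))$, and hence

$$\theta(x,t)-\theta(x,t_0)=\frac{E_0}{2\mu k}\big(\Gamma_1(x;t,t_0)-\Gamma_1(0;t,t_0)\big).$$

Let $x\to\pm\infty$, using (14), (15) and $P^{-1}U_0P=-ik\sigma_3/2$. We obtain

$$M(x;t,t_0)\psi_\pm(x,t_0)=e^{ib_\pm(t)\zeta\pm i\alpha}\,\psi_\pm(x,t),\qquad \alpha=\frac{E_0\,\Gamma_1(0;t,t_0)}{2\mu k}. \tag{20}$$

The scalar factor has mean type $b_\pm(t)$, which completes (17). Taking the determinant in (20) and using (14) shows that $\Delta e^{2ih\zeta}$ is independent of $t$. ∎

### B. Classification

**Theorem 2.** *Let $E_0\in\mathbb R$ and let $J$ be an open interval.*

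*(i) The Bloch path of a single localized excitation on $J$ is tree-like, with height function $h$. More precisely, for all $x,t,t'$,*

$$\Big|\int_t^{t'}s(x,r)\,dr\Big|\le d_h(t,t'),\qquad |E(x,t)-E_0|\le h(t), \tag{21}$$

*and $|h'|=\rho$ almost everywhere. The field tends to $E_0$ as $|x|\to\infty$, uniformly in $t\in J$. For every $t\in J$,*

$$\Delta(\lambda,t)=\exp\Big(-\frac{i\lambda^2}{4k(\lambda^2-\mu^2)}\int_{\mathbb R}(E-E_0)^2dx\Big), \tag{22}$$

*and $E(\cdot,t)-E_0\notin L^1(\mathbb R)$.*

*(ii) Conversely, every locally Lipschitz tree-like path on $J$ is the Bloch path of exactly one localized excitation. Its field is nonconstant unless the path lies on a line parallel to $n$.*

*Proof.* (i) Letting $t$ approach an end of $J$ in Lemma 4 gives $\Delta=e^{-2ih\zeta}$, which is (22). Hence $\tau(\Delta(\cdot,t_0))=-2h(t_0)<0$ for every $t_0\in J$.

Write $\psi_\pm=\psi_\pm(0,t_0)$. For any rows $m,m'$,

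$$(m\psi_-)(m'\psi_+)-(m\psi_+)(m'\psi_-)=[m,m']\,\Delta(\cdot,t_0).$$

By (17) we can choose a row $m$ of $M(0;t,t_0)$ with $\tau(m\psi_+)=b_+(t)$, and a row $m'$ of $I$ with $\tau(m'\psi_-)=0$. Then (T1) gives

$$b_+(t)\le\max\{b_-(t),\ d(t,t_0)-2h(t_0)\}.$$

By (9), $b_+(t)\ge-d(t,t_0)$. So $b_+(t)\le b_-(t)$ whenever $d(t,t_0)<h(t_0)$, and the reverse inequality follows in the same way. By (14), $b_\pm=h-h(t_0)$ near $t_0$.

A change of $t_0$ alters $b_\pm$ only by constants. Thus $b_\pm-h$ is locally constant, and so constant, on $J$. Now (9) and Lemma 2 give $d\le d_h$, the first inequality in (21), and $|h'|=\rho$.

In particular, $|w(x,t)-w(x,t')|\le h(t)+h(t')$. Let $t'$ approach an end of $J$. Then $w(\cdot,t')\to0$ in $L^2$, and hence almost everywhere along a subsequence. By continuity in $x$, this gives the second inequality in (21).

That inequality makes $w$ uniformly small near the ends of $J$. For $t$ in a compact subinterval, use $|w(x,t)|\le h(t')+|\Gamma_2(x;t,t')|$. The first term can be made arbitrarily small, and the second tends to zero as $|x|\to\infty$ by (14). This proves the uniform decay.

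Suppose that $w(\cdot,t)\in L^1$. Then the Neumann series of the Volterra equations for $\chi_\pm$ converge uniformly on $\overline{\mathbb D}$, so $\Delta$ has a limit at $\lambda=\mu$. However, $\Delta=e^{2ihz+O(1)}$ tends to zero as $\operatorname{Im}z\to\infty$ and stays away from zero on horizontal lines of the $z$-plane. This is a contradiction.

(ii) Let $H$ be a height function. Theorem 1 gives $d(t,t')\le H(t)+H(t')$. Let $t_j$ decrease to the left end of $J$, and let $E^j$ solve (6) with $E^j(\cdot,t_j)=E_0$. By (12) and Lemma 3, both $\sup_x|E^j-E_0|$ and the normalized energy of $E^j$ are at most $H(t)+H(t_j)$. For $t\ge t_j\ge t_{j'}$, estimate (13) gives

$$\|E^j(\cdot,t)-E^{j'}(\cdot,t)\|_l\le e^{2l\sup H}\big(H(t_j)+H(t_{j'})\big).$$

So $E^j$ converges locally uniformly to a solution. By Fatou's lemma its energy satisfies $h\le H$, and it is a localized excitation.

Every localized excitation satisfies $|w|\le h$, by (i) applied on the components of $\{h>0\}$. Two excitations with the same path therefore become uniformly close at the left end of $J$. They coincide by (13), because $d$ is bounded. The last assertion follows from uniqueness and the description of constant solutions above. ∎

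**Remark 2.** The second component of (21) gives $\sup_x|E(x,t)-E(x,t')|\le d_h(t,t')$. Thus, whenever the energy returns to a level without having fallen below it, the entire profile recurs. If $h$ first increases and then decreases, we have $d_h(t,t')=|h(t)-h(t')|$. Both $E$ and $\gamma$ then depend on $t$ only through $h(t)$. The dependence on one arbitrary function, which in [6] comes from a particular reduction, is therefore forced for every real excitation with one energy peak.

### C. Interactional solutions and breathers

The constant background may be replaced by any pulse of finite energy, including solitons, breathers and radiation. The next theorem determines which disturbances leave such a pulse unchanged.

**Theorem 3.** *Suppose $0<h<\infty$ on $[t_0,t_1]$. Then $E(\cdot,t_1)=E(\cdot,t_0)$ if and only if the Bloch path is tree-like on $[t_0,t_1]$.*

*Proof.* Sufficiency is part of Theorem 1. For necessity, extend the solution periodically, with period $T=t_1-t_0$. By (16), the number $\beta=n\cdot\Gamma(x;t+T,t)$ depends on neither $x$ nor $t$. Hence $b_\pm(t+T)=b_\pm(t)\pm\beta$.

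Choose $b\in\{b_+,b_-\}$ with $b(t+T)=b(t)+|\beta|$, and let $t_*$ minimize $b$ on $[t_0,\infty)$. By (17) and (9), $d(t_*,t_*+T)\le|\beta|$. For the set $G\subset[t_*,t_*+T]$ of Lemma 2, this reads

$$\int_G\rho\,dr\le|\beta|=\Big|\int_Gn\cdot s(x,r)\,dr\Big|\qquad\text{for every }x.$$

Suppose $\beta\ne0$. Then, for almost every $r\in G$, we have $s(x,r)=\operatorname{sgn}(\beta)\rho(r)n$ for all rational $x$, and hence for all $x$. Choose such an $r$ with $\rho(r)>0$. The equation $s_x=\Omega(\mu)\times s$ gives $w(\cdot,r)\,e_1\times n=0$. Since $\mu\neq0$, this means $h(r)=0$, a contradiction.

Thus $\beta=0$, and $M(0;t_*+T,t_*)=I$ by Lemma 1(b). The monodromy matrices over different periods are conjugate, so $M(0;t_1,t_0)=I$. Theorem 1 completes the proof. ∎

**Theorem 4.** *Suppose that $h<\infty$ and that the Bloch path is locally injective, as it is when $s_0$ is continuous and nowhere zero. Then there are $T_\pm\in[-\infty,\infty]$ such that, almost everywhere,*

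$$h'(t)=\tfrac12\rho(t)\big[\operatorname{sgn}(t-T_+)+\operatorname{sgn}(t-T_-)\big]. \tag{23}$$

*If such a solution is a localized excitation, or if its field is periodic in $t\in\mathbb R$, then $E\equiv E_0$.*

*Proof.* Let a continuous function $H$ have an interior local maximum. Arbitrarily near that point there are $r<r'$ with $d_H(r,r')=0$. Indeed, either $H$ is constant on one side, or we can take the ends of the component of $\{H>c\}$ containing the point, with $c$ just below the maximum.

Since $|\gamma(r)-\gamma(r')|\le d_{b_\pm}(r,r')$, local injectivity excludes interior local maxima of $b_\pm$. So $b_\pm$ decreases up to some $T_\pm$ and increases afterwards. Together with $|b_\pm'|=\rho$ and (14), this gives (23).

Thus $h$ is first nonincreasing and then nondecreasing. If it tends to zero at both ends, it vanishes identically. If $E$ is periodic, then $h$ is constant. Were the constant positive, Theorem 3 would make the path tree-like over a period. Its height function would have an interior maximum, contrary to local injectivity. ∎

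**Remark 3.** The bound $|E-E_0|\le C(1+x^2+t^2)^{-\delta}$ with $\delta>1/4$ implies $h\to0$. Hence, when $s_0$ is continuous and nowhere zero, there is no real rogue wave with Peregrine-type decay, rational or otherwise. There is also no real Ma breather of finite energy. The Ma breathers of [6] are complex, so they do not conflict with this.

Three types of excitation illustrate these results.

**Type 1: unbranched trees.** Let $\tilde\gamma:[0,L]\to\mathbb R^3$ be a locally injective unit-speed curve with no initial arc parallel to $n$. Let $(F,S)$ be the solution with this Bloch path and $F(\cdot,0)=E_0$. Its energy starts from zero and cannot vanish on an initial interval. By (23), the energy at time $q$ therefore equals $q$. For any Lipschitz $q:\mathbb R\to[0,L]$ with $q(\pm\infty)=0$,

$$E=F(x,q(t)),\qquad s=q'(t)\,S(x,q(t))$$

is a localized excitation with $h=q$. For $\tilde\gamma(q)=-qe_2$ we get $E(0,t)=E_0+q(t)$. So the amplitude bound in (21) is attained at every time.

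**Type 2: constant density.** Take $s_0=n$ for $|t|>L$ and $s_0=\operatorname{sgn}(t)e_2$ for $|t|<L$, with $E=E_0$ at $t=-L$. Then $\rho=1$ almost everywhere, and by Type 1,

$$E(0,t)-E_0=h(t)=\max\{L-|t|,0\}.$$

One layer creates the pulse, and the oppositely prepared layer absorbs it completely.

**Type 3: branched trees.** Let the path run along straight segments through

$$e_2,\ 0,\ e_1,\ 0,\ e_3,\ 0,\ e_2,$$

stopping smoothly at each vertex. This gives a smooth excitation. By Type 1 and Theorem 1, its energies at the vertices are $0,1,2,1,2,1,0$. A regular $C^1$ curve contained in this tripod cannot pass through its centre. Hence no substitution $t\mapsto q(t)$ produces this excitation from a real classical solution with $\rho>0$.

### D. Excitations of prescribed shape

**Theorem 5.** *For every $l>0$, real $F\in C[-l,l]$ and $\epsilon>0$, there is a smooth localized excitation with $E=E_0$ for $|t|\ge1$ and $\|E(\cdot,0)-F\|_l<\epsilon$.*

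*Proof.* We use the nearest-point method from the infinite-dimensional Chow–Rashevskii theorem [15]. The fields $K_a^\lambda$ are smooth on the Hilbert space $\mathcal H=H^1(-l,l)$ and entire in $\lambda$. The flows of $K_a^\mu$ are complete, since $\|K_a^\mu(E)\|_{\mathcal H}\le C(1+\|E\|_{\mathcal H})$. Let $\mathcal O$ be the closure of the orbit of $E_0$ under the group generated by these flows. We claim that $\mathcal O=\mathcal H$.

In a Hilbert space, the points that have a nearest point in a given nonempty closed set are dense [16]. If the claim fails, some $F_*\notin\mathcal O$ therefore has a nearest point $E\in\mathcal O$. The nonzero functional $\nu=\langle F_*-E,\cdot\rangle$ annihilates the tangent at $E$ of every differentiable curve in $\mathcal O$ through $E$. Apply this to the flow of $K_a^\mu$ conjugated by a product of other flows, and differentiate in their parameters. It follows that $\nu$ annihilates the values at $E$ of the whole Lie algebra generated by the $K_a^\mu$.

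Expand $K_a^\lambda=\sum_j(\lambda-\mu)^jK_a^{(j)}$. The coefficient of $(\lambda-\mu)^{j+1}$ in (5) expresses $\mu K^{(j+1)}_{a\times a'}$ through fields of order at most $j$ and their brackets. By induction, every $K_a^{(j)}$ lies in the Lie algebra. Hence

$$\nu\big(e_2\cdot R(\cdot,\lambda)a\big)=0\qquad\text{for all }a\text{ and all }\lambda\in\mathbb C. \tag{24}$$

Regard $\nu$ as an element of $H^{-1}(\mathbb R)$ supported in $[-l,l]$, and extend $E$ to $H^1(\mathbb R)$. Since $R^{-1}=R^T$, equation (24) says that $\nu R^{-1}e_2$ has a primitive $Z\in L^2$ supported in $[-l,l]$. The function $Y=RZ$ is entire in $\lambda$, with $\|Y\|_{L^2}=O(1+|\lambda|)$ in each horizontal strip. It satisfies

$$(Y_1\pm iY_2)_x=\pm i\lambda(Y_1\pm iY_2)\pm i(EY_3+\nu),\qquad Y_{3,x}=-EY_2.$$

The Fourier transform of the first pair of equations, and the compact support of $Y_3$, give

$$|\operatorname{Im}\lambda|\,\|Y_2\|_{H^{-1}}\le\|\nu\|_{H^{-1}}+C\|Y_3\|_{L^2},\qquad \|Y_3\|_{L^2}\le C\|Y_{3,x}\|_{H^{-1}}\le C'\|Y_2\|_{H^{-1}}.$$

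So $\|Y_2\|_{H^{-1}}=O(1/|\operatorname{Im}\lambda|)$ outside a strip. Thus $Y_2$ is entire, grows at most linearly and tends to zero as $\lambda\to i\infty$. By Liouville's theorem $Y_2=0$. The equations then give $Y=0$ and $\nu=0$, a contradiction. This proves the claim.

As $\mathcal H$ embeds densely in $C[-l,l]$, some polygonal Bloch path carries $E_0$ to within $\epsilon$ of $F$. Traverse it during $[-1,0]$, with a smooth velocity vanishing to infinite order at the vertices, and retrace it during $[0,1]$. Put $s_0=0$ elsewhere. Theorem 1 and Lemma 3 show that the resulting solution has the required properties. ∎

## 4. Summary and discussions

The residual symmetry of [6] belongs to a family of nonlocal vector fields whose resonant members generate the RMB dynamics. Measuring the resulting transformations by their mean type at the resonance gives the following results.

- **Localized excitations.** Real excitations of any constant field are classified by tree-like Bloch paths. They are localized in both variables and satisfy the sharp bound
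$$\sup_x|E-E_0|\le\frac{\mu}{4\sqrt{\mu^2+E_0^2}}\int_{\mathbb R}(E-E_0)^2\,dx.$$
They approximate every local profile, but none decays exponentially, or even integrably, in $x$.
- **Interactional solutions.** A finite-energy pulse that never reduces to the background recurs exactly if and only if the intervening Bloch path is tree-like.
- **Continuous media.** When the Bloch vector is continuous and nowhere zero, $h$ is a convex piecewise linear function of $\int\rho\,dt$, with slopes in $\{-1,0,1\}$. Real Peregrine-type rogue waves and finite-energy Ma breathers are then impossible.

The excitations are constructed by a convergent iteration, and no elementary closed form is claimed for them. Localization refers to the electric field, since the length of the Bloch vector cannot decay in $x$. The classification does not cover waves whose height decays by dispersion while their energy persists, or excitations of cnoidal backgrounds.
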